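\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\renewcommand\th{\theta}
\newcommand\io{\iota}
\newcommand\vT{\varTheta}
\newcommand\vL{\varLambda}
\newcommand\vG{\varGamma}
\newcommand\vD{\varDelta}
\newcommand\Bk{\mathbf k}
\newcommand\BG{\mathbf G}
\newcommand\BA{\mathbf A}
\newcommand\BP{\mathbf P}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\DD{\mathcal D}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CH{\mathcal H}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CN{\mathcal N}
\newcommand\CO{\mathcal O}
\newcommand\CX{\mathcal X}
\newcommand\CY{\mathcal Y}
\newcommand\FS{\mathfrak S}
\newcommand\iv{^{-1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\reg{_{\operatorname{reg}}}
\newcommand\ps{\operatorname{ps}}
\newcommand\IC{\operatorname{IC}}
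\newcommand\Ch{\operatorname{Ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\supp{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\remark#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[Exotic and mirabolic character sheaves]
{Exotic and mirabolic character sheaves via the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji and Sorlin proved that every character sheaf, in the sense of
Ginzburg, on $GL(V)/Sp(V)\times V$ or on $GL(V)\times V$ belongs to the
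principal series. We give a short proof which treats the two spaces together.
The direct image of a character sheaf under the characteristic polynomial map
is non-zero, and it is a direct summand of the direct image of a complex with
lisse cohomology on a torus. These two facts determine the sheaf.
\end{abstract}
\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\par\medskip
\addtocounter{section}{-1}

Fix an algebraic closure $\Bk$ of a finite field of odd characteristic.
We consider the exotic symmetric space $\CX=GL_{2n}/Sp_{2n}\times\Bk^{2n}$ with
the action of $H=Sp_{2n}$, and the enhanced, or mirabolic, space
$\CX=GL_n\times\Bk^n$ with the action of $H=GL_n$. Each carries two families of
$H$-equivariant simple perverse sheaves. The family $\wh\CX$ of character
sheaves is defined in the manner of Ginzburg [Gi]; see Finkelberg, Ginzburg and
Travkin [FG], [FGT], and Henderson and Trapa [HT]. The principal series
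$\wh\CX^{\ps}$ consists of explicit intersection cohomology complexes, constructed
in [FG], [FGT] and [SS]. The main theorem of Shoji and Sorlin [SS3] is the
equality $\wh\CX=\wh\CX^{\ps}$, which had been conjectured in [FGT] and [SS2].
Without the vector, the classification is due to Lusztig [L2] for $GL_n$ and to
Grojnowski [Gr] for $GL_{2n}/Sp_{2n}$.
\par
The proof in [SS3] is an induction on the rank, modelled on [L2]. It develops
induction and restriction functors for Levi subgroups, applies Braden's theorem
to the restriction, and excludes cuspidal objects by means of the exact dimensions
of the exotic and enhanced Springer fibres. It also relies on a separate
study of the complexes induced from the torus. The purpose of this paper is to give
a proof that needs none of these. The only deep result we use is the decomposition
theorem.
\par
The idea is to integrate along the fibres of the characteristic polynomial map
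$\chi:\CX\to C=\BG_m^n/\FS_n$. Let $A$ be a character sheaf.
A fibre of $\chi$ consists of finitely many orbits, and the stabilizers are connected.
So the top cohomology of $A$ along a general fibre of its support is non-zero
(Lemma 0.2). On the other hand, $A$ is a direct summand of $\pi_*\pi^*A$, where $\pi$ is
the analogue of the Grothendieck--Springer map. It follows that $\chi_!A$ is a direct
summand of the direct image of a complex on $\BG_m^n$, and the Bruhat decomposition
shows that this complex has lisse cohomology (Section 3). Hence the support of $A$
dominates $C$. It therefore meets the regular semisimple locus, and there the same
top cohomology identifies $A$.
\par
Several ingredients are known, and we include their proofs.
The facts on orbits in Lemma 1.3 go back to Kato [Ka], Achar and Henderson [AH] and
Travkin [T]. The description of the regular locus is that of [FG] and [SS].
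The splitting of $\pi_*\Ql$ is familiar from Lusztig [L1] and Borho and MacPherson [BM].
The first part of the proof of Proposition 3.2 is the case of a Borel subgroup in
the argument for restriction functors of [L2], [Gr] and [SS3, Section 5].
A top cohomology group, for a different map, is also used in [SS3, Proposition 6.3].
The contribution of this paper is the use of $\chi_!$ in place of cuspidal theory.
\par
The classification is proved in Sections 0--4. Section 5 is not needed for it.
There we deduce the case of products, and the exactness and adjunction
statements which are carried through the induction in [SS3, Theorem 6.4].

\par\bigskip
\begin{center}
{\sc Table of Contents}
\end{center}
\par\medskip
0. Preliminaries
\par
1. Orbits and intersection cohomology
\par
2. Character sheaves
\par
3. Direct image under the characteristic polynomial
\par
4. Classification
\par
5. Complements

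\section{Preliminaries}

\para{0.1.}
We work in the bounded derived category of constructible $\Ql$-sheaves on varieties
over $\Bk$, and we omit Tate twists. The ordinary cohomology sheaves of $K$ are
written $\CH^iK$. A perverse constituent of $K$ is a composition factor of some
${}^pH^iK$. A tame local system on a torus is a local system of rank one whose order
is finite and invertible in $\Bk$. We use the following standard facts [BBD].
\par\medskip\noindent
(0.1.1) \ Let $A$ be a simple perverse sheaf whose support $Z$ has dimension $d$. Then
$A=\IC(Z,\CF)[d]$ for a simple local system $\CF$ on a smooth dense open subset $Z^0$ of $Z$.
We have $\CH^iA=0$ for $i<-d$, and $\dim\supp\CH^iA<-i$ for $i>-d$.
\par\medskip\noindent
(0.1.2) \ (Decomposition theorem.) If $f$ is proper and $\CF$ has finite monodromy, then
$f_*\IC(Z,\CF)$ is a direct sum of shifts of simple perverse sheaves.
\par\medskip\noindent
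(0.1.3) \ If $f$ is smooth and its fibres are iterated affine space bundles of
dimension $d$, then $f_!f^*K\simeq K[-2d]$.

\begin{lem}
Let a connected algebraic group $H$ act on $X$ with connected stabilizers. Let
$f:X\to C$ be a morphism each of whose fibres is a finite union of orbits.
Let $A$ be an $H$-equivariant simple perverse sheaf on $X$, and take $Z,Z^0,\CF,d$ as in
{\rm (0.1.1)}, with $Z^0$ stable under $H$. Let $Y$ be the closure of $f(Z)$, and
put $e=\dim Y$. Then on a dense open subset of $Y$ we have
\begin{equation*}
\CH^{d-2e}f_!A\simeq\CH^{2(d-e)}(f|_{Z^0})_!\CF,
\end{equation*}
and the stalks of this sheaf are non-zero.
\end{lem}

\begin{proof}
Put $Z'=Z\setminus Z^0$ and $\delta_i=\dim(Z'\cap\supp\CH^iA)$. Then $\delta_i\le d-1$,
and $\delta_i\le -i-1$ by (0.1.1). Let $c$ be a general point of $Y$, and denote fibres
over $c$ by a subscript. The support of $\CH^iA$ meets $Z'_c$ in dimension at most
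$\delta_i-e$. So $H^j_c(Z'_c,\CH^iA)$ vanishes unless
\begin{equation*}
i+j\le i+2\delta_i-2e\le d-2e-2.
\end{equation*}
Thus $(f|_{Z'})_!A$ vanishes near $c$ in degrees $\ge d-2e-1$, and the long exact
sequence for $Z^0\subset Z$ gives the isomorphism.
The variety $Z^0_c$ has dimension $d-e$ and is a finite union of orbits. Hence
$H_c^{2(d-e)}(Z^0_c,\CF)$ is the direct sum of the groups $H_c^{2(d-e)}(\CO,\CF)$ over its
orbits $\CO$ of dimension $d-e$. There is at least one such orbit, and $\CF$ is constant on it
because the stabilizers are connected. So the sum is non-zero.
\end{proof}

\section{Orbits and intersection cohomology}

\para{1.1.}
We consider a group $G$ with an involution $\th$ in one of two cases.
\par
In the \emph{exotic case}, $V$ is a symplectic space of dimension $2n$, $G=GL(V)$, and $\th(g)$
is the inverse of the adjoint $g^*$. In the \emph{enhanced case}, $V$ has dimension $n$,
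$G=GL(V)\times GL(V)$, and $\th$ exchanges the factors.
\par
Put $H=G^{\th}$ and $G^{\io\th}=\{x\in G\mid\th(x)=x\iv\}$, and use the same notation for
$\th$-stable subgroups. In the exotic case $H=Sp(V)$, and $G^{\io\th}$ is the set of invertible
self-adjoint operators. In the enhanced case we identify both $H$ and $G^{\io\th}$ with
$GL(V)$ by the first projection. The map $\vT(g)=g\th(g)\iv$ identifies $G/H$ with $G^{\io\th}$.
Put $\CX=G^{\io\th}\times V$, with the diagonal action of $H$. We also write $\vT$ for
$\vT\times\operatorname{id}:G\times V\to\CX$.
\par
Fix a $\th$-stable Borel subgroup $B=TU$, where $T$ is a $\th$-stable maximal torus and $U$
is the unipotent radical. Let $b\mapsto\bar b$ be the projection $B\to T$, and $W$ the Weyl
group of $G$. Let $0=M_0\subset M_1\subset\cdots\subset V$ be the complete flag fixed by
$B^{\th}$. Put $S=T^{\io\th}$. The eigenvalues on $M_i/M_{i-1}$ for $1\le i\le n$
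identify $S$ with $\BG_m^n$. The action of the symmetric group $\FS_n$ on $S$ is induced
by elements of $W$ commuting with $\th$. The homomorphism $\vT_T=\vT|_T:T\to S$ is a split
surjection. Each element of $U^{\io\th}$ is the image under $\vT$ of its square root in $U$. Hence
\par\medskip\noindent
(1.1.1) \ $\vT(B)=B^{\io\th}$, and $b\mapsto(\bar b,\vT(b))$ is a principal $U^{\th}$-bundle
$B\to T\times_SB^{\io\th}$.

\para{1.2.}
Let $C$ be the variety of monic polynomials of degree $n$ in $z$ with non-zero constant term.
The map $\nu:S\to C$, $t\mapsto\prod_i(z-t_i)$, is finite and surjective.
Define $\chi:\CX\to C$ as follows. In the enhanced case $\chi(x,v)=\det(z-x)$. In the exotic
case $\chi(x,v)$ is the monic square root of $\det(z-x)$, which is given by a Pfaffian.

\begin{lem}
Each fibre of $\chi$ is a finite union of $H$-orbits. The stabilizer in $H$ of any point
of $\CX$ is connected.
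\end{lem}

\begin{proof}
Regard $V$ as a $\Bk[z]$-module through $x$. Below, $R$ stands for a ring of the form
$\Bk[z]/(z-a)^{\lambda}$.
\par
In the enhanced case $V$ is a direct sum of modules $R$, with finitely many possibilities
in each fibre, and $R^{\times}$ has finitely many orbits on $R$. The stabilizer of
$(x,v)$ is open in the affine space $\{g\in\End(V)\mid gx=xg,\ gv=v\}$.
\par
In the exotic case $V$ is an orthogonal sum of modules $R^2$ with the form
$\phi(\det(u,u'))$, where $\phi:R\to\Bk$ is the coefficient of $(z-a)^{\lambda-1}$.
Indeed, the generalized eigenspaces are orthogonal, so we may assume that the minimal
polynomial of $x$ is $(z-a)^{\lambda}$. Cyclic submodules are isotropic since $x^*=x$.
Choose $u,u'$ with $\langle(x-a)^{\lambda-1}u,u'\rangle\ne0$. After multiplying $u'$ by a unit
of $R$ we have $\langle fu,u'\rangle=\phi(f)$ for all $f\in R$, and $Ru+Ru'$ splits off.
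The connected group $SL_2(R)$ preserves the form and has $\lambda+1$ orbits on $R^2$.
This proves finiteness.
\par
Let $g\in H$ fix $(x,v)$, and let $V_1$ be its generalized eigenspace for $-1$. Then
$V=V_1\oplus V_1^{\perp}$ as modules, and $v\in V_1^{\perp}$. The element $\epsilon$ equal to
$-1$ on $V_1$ and to $1$ on $V_1^{\perp}$ lies in a product of groups $SL_2(R)$ acting on $V_1$.
So it lies in the identity component of the stabilizer. The element $g\epsilon$ has no eigenvalue $-1$.
The elements of the stabilizer with this property are the Cayley transforms
$(1+y)(1-y)\iv$, where $y$ runs over an open neighbourhood of $0$ in the vector space
$\{y\mid y^*=-y,\ yx=xy,\ yv=0\}$. They form an irreducible set containing $1$.
Hence $g$ lies in the identity component.
\end{proof}

\para{1.4.}
Let $C\reg\subset C$ be the set of polynomials with distinct roots, and let $S\reg$ and $\CX\reg$
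be its inverse images. For $(x,v)\in\CX\reg$, the space $V$ is the direct sum of $n$ eigenspaces
of $x$. They are lines in the enhanced case, and mutually orthogonal planes in the exotic case.
For $0\le m\le n$, let $\CY^0_m\subset\CX\reg$ be the locally closed set where $v$ has exactly $m$
non-zero components. Put $C_m=S\reg/(\FS_m\times\FS_{n-m})$. We have maps
\begin{equation*}
\begin{CD}
S\reg @>\nu_m>> C_m @>\mu_m>> C\reg,
\end{CD}
\qquad\qquad \chi_m:\CY_m^0\to C_m.
\end{equation*}
Here $\nu_m$ and $\mu_m$ are the natural finite \'etale coverings. The map $\chi_m$ records the
$m$ eigenvalues at which $v$ has a non-zero component, and the $n-m$ others.
Ordering the eigenvalues gives
\begin{equation*}
\tag{1.4.1}
\CY^0_m\times_{C_m}S\reg\simeq\CO_m\times S\reg,
\end{equation*}
where $\CO_m$ is the variety of decompositions $V=V_1\oplus\cdots\oplus V_n$ of the above
kind together with a non-zero vector in each of $V_1,\dots,V_m$. The group $H$ is transitive on
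$\CO_m$, with connected stabilizers. This has the following consequences.
\par\medskip\noindent
(1.4.2) \ $\CY_m^0$ is smooth and irreducible. The map $\chi_m$ is smooth and its fibres are single
orbits. If $C'\subset C_m$ is open, each $H$-equivariant local system on $\chi_m\iv(C')$ is the
inverse image of a local system on $C'$.
\par\medskip
Let $\CX_m$ be the closure of $\CY_m^0$, and $d_m$ its dimension. Then $\CX_n=\CX$, and in the exotic
case $d_n-d_m=2(n-m)$. For a tame local system $\CE$ on $S$, the local system $(\nu_m)_*\CE$ on $C_m$
is semisimple. For each of its simple summands $\CG$ put
\begin{equation*}
A_{m,\CG}=\IC(\CX_m,\chi_m^*\CG)[d_m].
\end{equation*}
We denote by $\CA_{\CE}$ the set of these simple perverse sheaves, for all $\CG$ and $0\le m\le n$.
The summands $\CG$ are indexed by the irreducible representations $\rho$ of the stabilizer of $\CE$ in
$\FS_m\times\FS_{n-m}$, and $\chi_m^*\CG$ is the local system called $\CL_{\rho}$ in [SS3].

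\para{1.5.}
For $0\le m\le\dim V$, consider the smooth irreducible variety
$\wt\CX_m=H\times^{B^{\th}}(B^{\io\th}\times M_m)$ and the diagram
\begin{equation*}
\begin{CD}
S @<\alpha_m<< \wt\CX_m @>\pi_m>> \CX,
\end{CD}
\end{equation*}
where $\alpha_m(h,x,v)=\bar x$ and $\pi_m(h,x,v)=(hxh\iv,hv)$. The map $\pi_m$ is proper, and
$\chi\circ\pi_m=\nu\circ\alpha_m$. For a tame local system $\CE$ on $S$, put
\begin{equation*}
K_{m,\CE}=(\pi_m)_*\alpha_m^*\CE[\dim\wt\CX_m].
\end{equation*}
Up to shift, these are the complexes induced from the torus in [SS3, 4.9].
They are semisimple by (0.1.2). The \emph{principal series} $\wh\CX^{\ps}$ is the set of their
perverse constituents.

\begin{prop}
Let $0\le m\le n$. Put $m'=m$ in the enhanced case and $m'=n$ in the exotic case.
Then $K_{m',\CE}$ is perverse on $\CX\reg$, and each $A_{m,\CG}\in\CA_{\CE}$ is a direct summand of
$K_{m',\CE}$.
\end{prop}

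\begin{proof}
A point of $\wt\CX_{m'}$ above $(x,v)$ is an $x$-stable flag $F_1\subset\cdots\subset F_n$
with $\dim F_i=i$ and $v\in F_{m'}$, isotropic in the exotic case. If $(x,v)\in\CX\reg$, such a
flag is given by an ordering of the eigenvalues and a line in each eigenspace.
So in the enhanced case $\pi_m$ is finite over $\CX\reg$, and
$\pi_m\iv(\CY_m^0)=\CY_m^0\times_{C_m}S\reg$ is open in $\wt\CX_m$. In the exotic case $\pi_n\iv(\CY_m^0)$ is a
$(\BP^1)^{n-m}$-bundle over $\CY_m^0\times_{C\reg}S\reg$, and this base has
$\CY_m^0\times_{C_m}S\reg$ as a connected component.
\par
In both cases $\dim\wt\CX_{m'}=d_{m'}$ and $\pi_{m'}$ is semismall over $\CX\reg$. So
$K=K_{m',\CE}$ is perverse there. Moreover $\chi_m^*(\nu_m)_*\CE$ is a direct summand of
$\CH^{-d_m}K$ on $\CY_m^0$. The simple summands of $K$ whose support meets $\CX\reg$ occur without
shift. By (0.1.1), only those with support $\CX_m$ contribute to $\CH^{-d_m}K$ at a general point of
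$\CY_m^0$. The proposition follows.
\end{proof}

Taking $m=n$ and trivial $\CE$ and $\CG$, we find that
\par\medskip\noindent
(1.6.1) \ $\Ql$ is a direct summand of $(\pi_n)_*\Ql$.

\section{Character sheaves}

\para{2.1.}
We recall the definition from [SS3, 3.2]. Put $\CB=G/B$ and $\wt\CB=G/U$, and consider
\begin{equation*}
\begin{CD}
\wt\CB\times V\times\wt\CB @<r<< G\times V\times\wt\CB @>q>> G\times V\times\CB @>p>> G\times V,
\end{CD}
\end{equation*}
where $r(g,v,y)=(gy,v,y)$ and $p,q$ are the projections. The group $H\times H$ acts on the
left-hand space, the first factor on $\wt\CB\times V$ and the second on $\wt\CB$.
The torus $T$ acts on $\wt\CB$ by right translation. (The inverse action, used in [SS3],
interchanges $\CL$ and $\CL\iv$ below.)
\par
Let $\CL$ be a tame local system on $T$. A complex $K$ on a variety with a $T$-action $a$ is called
$\CL$-equivariant if $a^*K\simeq\CL\boxtimes K$. Let $\DD_{\CL}$ be the category of
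$H\times H$-equivariant complexes on $\wt\CB\times V\times\wt\CB$ that are
$\CL\boxtimes\CL\iv$-equivariant for $T\times T$. For $K\in\DD_{\CL}$, the complex $r^*K$ descends along
the $T$-bundle $q$ to a complex $q_{\flat}r^*K$. Put
\begin{equation*}
\Ch K=p_!q_{\flat}r^*K.
\end{equation*}
Let $\wh\CX_{\CL}$ be the set of $H$-equivariant simple perverse sheaves $A$ on $\CX$ such that
$\vT^*A[\dim H]$ is a perverse constituent of $\Ch K$ for some $K\in\DD_{\CL}$.
The \emph{character sheaves} are the elements of $\wh\CX=\bigcup_{\CL}\wh\CX_{\CL}$.

\begin{lem}
If $A\in\wh\CX_{\CL}$, then $\vT^*A$ is a direct summand of $\Ch K$ for some $K\in\DD_{\CL}$.
\end{lem}

\begin{proof}
We first note that $H$ has finitely many orbits on $\CB\times V$ (cf.\ [T], [HT]).
In the enhanced case, two complete flags have a common adapted basis. So there are finitely many
orbits on $\CB$, and each stabilizer contains a maximal torus, which has finitely many
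orbits on $V$. In the exotic case, a complete flag has an adapted basis which is a permutation of a
symplectic basis. So there are finitely many orbits on $\CB$, and each stabilizer contains a product
of $n$ Borel subgroups of $SL_2$, which has $3^n$ orbits on $V$.
\par
By the long exact sequences of perverse cohomology, the complex $K$ in the definition of
$\wh\CX_{\CL}$ may be taken to be a simple perverse sheaf. Let $N$ be the order of $\CL$, and let $T$ act
through $t\mapsto t^N$. Then $K$ is equivariant for $H\times H\times T\times T$, which has finitely many orbits.
So $K$ is, up to shift, the intersection cohomology complex of a local system with finite monodromy. The same holds
for $q_{\flat}r^*K$, as $r$ and $q$ are smooth with connected fibres. Since $p$ is proper, $\Ch K$ is
semisimple by (0.1.2). It remains to shift $K$.
\end{proof}

\begin{lem}
The perverse constituents of $K_{m,\CE}$ lie in $\wh\CX_{\CL}$, where $\CL=\vT_T^*\CE$.
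\end{lem}

\begin{proof}
Consider the closed subvarieties $O=HB/U$ of $\wt\CB$ and
\begin{equation*}
O'=\{(hbU,hv)\mid h\in H,\ b\in B,\ v\in M_m\}
\end{equation*}
of $\wt\CB\times V$. Define $\tau:O\to S$ by $\tau(hbU)=\vT_T(\bar b)$. Let $K\in\DD_{\CL}$ be the extension
by zero of $\tau^*\CE\boxtimes\tau^*\CE\iv$ from $O'\times O$. Then $q_{\flat}r^*K$ is supported on the
variety of triples $(g,v,h_2B)$ such that $gh_2=h_1b$ and $v\in h_1M_m$, with $h_1,h_2\in H$ and $b\in B$.
By (1.1.1), we have $g\in h_1BH$ if and only if $h_1\iv\vT(g)h_1\in B^{\io\th}$. So
$(g,v,h_2B)\mapsto(g,v,h_1B^{\th})$ identifies this variety with $(G\times V)\times_{\CX}\wt\CX_m$.
On it, $q_{\flat}r^*K$ is the inverse image of $\CE$ under the map $\vT_T(\bar b)$, which is $\alpha_m$.
By base change, $\Ch K$ is a shift of $\vT^*K_{m,\CE}$.
\end{proof}

\section{Direct image under the characteristic polynomial}

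\para{3.1.}
Let $\vL$ be a set of tame local systems on a torus. We say that a complex on this torus is
\emph{of type} $\vL$ if its cohomology sheaves are local systems whose composition factors
all lie in $\vL$. This property passes to direct summands and to cones. So for a direct image with
compact supports, it can be checked on each stratum of a stratification of the source.
\par
For a tame local system $\CL$ on $T$, let $W\CL$ be its $W$-orbit. Let $\vL_{\CL}$ be the set of tame
local systems $\CE$ on $S$ with $\vT_T^*\CE\in W\CL$. This set is stable under $\FS_n$.
In this section we write $\pi=\pi_n$ and $\alpha=\alpha_n$.

\begin{prop}
If $A\in\wh\CX_{\CL}$, then $\alpha_!\pi^*A$ is of type $\vL_{\CL}$.
\end{prop}

\begin{proof}
For a complex $N$ on $G\times V$, let $R'(N)$ be the direct image with compact supports of
$N|_{B\times M_n}$ under $(b,v)\mapsto\bar b\in T$. Define $R(A)$ on $S$ in the same way
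from $A|_{B^{\io\th}\times M_n}$.
\par
First we show that $R'(\Ch K)$ is of type $W\CL$ for $K\in\DD_{\CL}$. By base change it is the direct
image of $q_{\flat}r^*K$ under $B\times M_n\times\CB\to T$. Stratify $\CB$ by the Bruhat cells
$U_w\dot wB/B\simeq U_w$, where $w\in W$ and $U_w\subset U$. On $B\times M_n\times U_w$, the complex
$q_{\flat}r^*K$ is the inverse image of $K$ under
\begin{equation*}
(b,v,u)\mapsto(bu\dot wU,\ v,\ u\dot wU).
\end{equation*}
Write $bu=u't$ with $u'\in U$ and $t=\bar b$, and use $(t,u',v,u)$ as coordinates. Then
$bu\dot wU=u'\dot w\,(\dot w\iv t\dot w)\,U$. By the equivariance of $K$, our complex has the form
$\CL'\boxtimes K'$ on $T\times(U\times M_n\times U_w)$, with $\CL'\in W\CL$. Its direct image to $T$ is
$\CL'\otimes R\Gamma_c(K')$, which is of type $W\CL$.
\par
By Lemma 2.2, $R'(\vT^*A)$ is then of type $W\CL$. By (1.1.1) and (0.1.3), it is a shift of
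$\vT_T^*R(A)$. Since $\vT_T$ is a split surjection, $R(A)$ is of type $\vL_{\CL}$.
\par
Finally, stratify $H/B^{\th}$ by its Bruhat cells $\Omega$. The map $H\to H/B^{\th}$ has a section over
$\Omega$, which identifies the part of $\wt\CX_n$ above $\Omega$ with $\Omega\times B^{\io\th}\times M_n$.
As $A$ is $H$-equivariant, $\pi^*A$ becomes $\Ql\boxtimes A|_{B^{\io\th}\times M_n}$. So this stratum
contributes a shift of $R(A)$ to $\alpha_!\pi^*A$.
\end{proof}

\begin{cor}
Let $A\in\wh\CX_{\CL}$. Each sheaf $\CH^i\chi_!A$ is a direct summand of $\nu_*\CM$, for a local system
$\CM$ on $S$ of type $\vL_{\CL}$. In particular it is zero or has dense support in $C$.
\end{cor}

\begin{proof}
By (1.6.1) and the projection formula, $A$ is a direct summand of $\pi_!\pi^*A$. So $\chi_!A$ is a direct
summand of
\begin{equation*}
\chi_!\pi_!\pi^*A=\nu_*\alpha_!\pi^*A.
\end{equation*}
Since $\nu$ is finite, $\nu_*$ is exact, and we may take $\CM=\CH^i\alpha_!\pi^*A$.
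If the support of a sheaf $\CN$ on $C$ is not dense, neither is that of $\nu^*\CN$. Then
$\Hom(\CN,\nu_*\CM)=\Hom(\nu^*\CN,\CM)=0$, because $\CM$ is a local system on the irreducible variety $S$.
This gives the last assertion.
\end{proof}

\section{Classification}

The following theorem is the classification of [SS3, Theorem 6.4 (i) and Corollary 6.6].

\begin{thm}
Let $\CX$ be the exotic or the enhanced space.
\begin{enumerate}
\item
We have $\wh\CX=\wh\CX^{\ps}=\bigcup_{\CE}\CA_{\CE}$, where $\CE$ runs over the tame local systems on $S$.
Every character sheaf is a direct summand of some $K_{n,\CE}$ in the exotic case, and of some $K_{m,\CE}$ in the
enhanced case. These complexes are semisimple perverse sheaves.
\item
For every tame local system $\CL$ on $T$, we have $\wh\CX_{\CL}=\bigcup_{\CE\in\vL_{\CL}}\CA_{\CE}$.
\end{enumerate}
\end{thm}

\para{4.2.}
We prove (i). The main point is the following statement.
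\par\medskip\noindent
(4.2.1) \ If $A\in\wh\CX_{\CL}$, then $A\in\CA_{\CE}$ for some $\CE\in\vL_{\CL}$.
\par\medskip
By Lemma 1.3 we can apply Lemma 0.2 to $A$ and $f=\chi$. We use the notation of that lemma.
The sheaf $\CH^{d-2e}\chi_!A$ is non-zero and is supported in $Y$. So $Y=C$ by Corollary 3.3.
\par
Hence $Z=\supp A$ meets $\CX\reg$, and $Z\cap\CY_m^0$ is dense in $Z$ for some $m$.
This set is a union of fibres of $\chi_m$ by (1.4.2), and its image in $C_m$ is dense. Therefore $Z=\CX_m$.
By (1.4.2) again, we may take $Z^0=\chi_m\iv(C')$ and $\CF=\chi_m^*\CG$. Here $C'\subset C_m$ is the inverse image
of a dense open subset of $C\reg$, and $\CG$ is a simple local system on $C'$.
From now on we work over this open subset, shrinking it if necessary.
\par
The map $\chi_m$ is smooth with connected fibres of dimension $d-n$. So Lemma 0.2 gives
\begin{equation*}
\CH^{d-2n}\chi_!A\simeq(\mu_m)_*\CG.
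\end{equation*}
By Corollary 3.3, this is a direct summand of $\nu_*\CM$ with $\CM$ of type $\vL_{\CL}$.
Now $\nu^*\nu_*\CM\simeq\bigoplus_{w\in\FS_n}w^*\CM$, and $\nu_m^*\CG$ is a quotient of $\nu^*(\mu_m)_*\CG$.
Thus the composition factors of $\nu_m^*\CG$ are restrictions of members of $\vL_{\CL}$.
Choose a simple quotient $\nu_m^*\CG\to\CE$. By adjunction, $\CG$ embeds in $(\nu_m)_*\CE$.
So $\CG$ is the restriction to $C'$ of a simple summand of $(\nu_m)_*\CE$, and $A\in\CA_{\CE}$.
This proves (4.2.1).
\par
By (4.2.1), Proposition 1.6 and Lemma 2.3, in this order,
\begin{equation*}
\wh\CX\ \subset\ \bigcup_{\CE}\CA_{\CE}\ \subset\ \wh\CX^{\ps}\ \subset\ \wh\CX.
\end{equation*}
The assertion on direct summands now follows from Proposition 1.6.
The complexes in question are semisimple, and they are perverse on $\CX\reg$. We have just seen that
the support of each of their constituents meets $\CX\reg$. So they are perverse. This proves (i).

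\par\medskip
For (ii) we need a standard property of intertwining operators. For the analogous statement on groups,
see [L2, III, Section 11].

\begin{lem}
The set $\wh\CX_{\CL}$ depends only on the $W$-orbit of $\CL$.
\end{lem}

\begin{proof}
It suffices to show that $\wh\CX_{\CL}\subset\wh\CX_{s\CL}$ for a simple reflection $s$ with
$s\CL\not\simeq\CL$. Let $\check\beta$ be its coroot. Then $\check\beta^*\CL$ is non-trivial.
Choose a representative $\dot s$ in the corresponding subgroup $SL_2$, and put
\begin{equation*}
\vG=\{(gU,g'U)\in\wt\CB\times\wt\CB\mid g\iv g'\in U\dot sU\}.
\end{equation*}
Both projections $\vG\to\wt\CB$ are $\BA^1$-bundles. The variety $\vG$ is stable under $G$, and $T$ acts on it by
$(y,y')\mapsto(yt,y's(t))$. Given $K\in\DD_{\CL}$, pull it back to $\vG\times V\times\vG$ by the second
projections, and take the direct image with compact supports by the first. We obtain $K'\in\DD_{s\CL}$.
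It is enough to show that $\Ch K'\simeq\Ch K[-2]$.
\par
Let $\vD$ be the variety of triples $(y,y_1,y_2)$ with $(y,y_1),(y,y_2)\in\vG$. The inverse image of $K$
under $(g,v,y,y_1,y_2)\mapsto(gy_1,v,y_2)$ descends to $G\times V\times\vD/T$. By base change, its direct image with
compact supports to $G\times V$ is $\Ch K'$. The closed part $y_1=y_2$ is an $\BA^1$-bundle over
$G\times V\times\CB$, and contributes $\Ch K[-2]$.
By a computation in $SL_2$, forgetting $y$ identifies the open part $y_1\ne y_2$ of $\vD$ with the variety of pairs
$(y_1,y_2)$ such that $y_2\iv y_1\subset U\dot s\check\beta(\BG_m)U$. On this part $\BG_m$ acts by
$y_1\mapsto y_1\check\beta(z)$. The projection to $G\times V$ is invariant, and our complex is
$\check\beta^*\CL$-equivariant. So the contribution $N$ of the open part satisfies
$\Ql\boxtimes N\simeq\check\beta^*\CL\boxtimes N$, whence $N=0$.
\end{proof}

\para{4.4.}
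One inclusion in Theorem 4.1 (ii) is (4.2.1). Conversely, let $\CE\in\vL_{\CL}$. By Proposition 1.6 and
Lemma 2.3, $\CA_{\CE}$ is contained in $\wh\CX_{\vT_T^*\CE}$, and this set is $\wh\CX_{\CL}$ by Lemma 4.3.
The theorem is proved.

\remark{4.5.}
The lists (4.9.1) and (4.9.2) of [SS3] are written with the condition $\vT_T^*\CE\simeq\CL$.
By Lemma 4.3, this condition has to be read up to $W$-conjugacy, as in Theorem 4.1 (ii).

\section{Complements}

\para{5.1.}
The general space of [SS3, 3.1] is a product of exotic spaces, enhanced spaces, and spaces
$G^{\io\th}$ in which $V$ is replaced by $0$. The classification extends to it as follows.
\par
Let $i:G^{\io\th}\times\{0\}\to\CX$ be the inclusion. The functor $\Ch$ commutes with $i_*$ and $i^*$.
So $A$ is a character sheaf on $G^{\io\th}$ if and only if $i_*A$ is one on $\CX$, for the same $\CL$.
By Theorem 4.1 this means that $i_*A$ is of the form $A_{0,\CG}$. Applying $i^*$ to Proposition 1.6, we see that
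$A$ is a constituent of $K_{0,\CE}$.
\par
For a product, the simple objects $K$ in the proof of Lemma 2.2 are external tensor products, because
the orbits and their stabilizers are products. The functor $\Ch$ and the construction in 1.5 commute with external tensor
products, and an external tensor product of simple perverse sheaves is simple. So both $\wh\CX_{\CL}$
and $\wh\CX^{\ps}$ consist of the external tensor products of the corresponding objects on the factors.
Hence $\wh\CX=\wh\CX^{\ps}$ in general.

\para{5.2.}
Let $\CX$ be exotic or enhanced. Let $P=LU_P$ be a $\th$-stable parabolic subgroup containing $B$, where $L\supset T$
is a Levi subgroup and $L^{\th}$ is the product of $GL_1^{n-n'}$ with $Sp_{2n'}$, respectively with $GL_{n'}$.
Let $M_k\subset V'$ be the members of the flag of $P^{\th}$ such that $V_L=V'/M_k$ is the natural module of
the last factor. In the exotic case $k=n-n'$. Put $\CX_L=L^{\io\th}\times V_L$. This is the product of a torus
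and a space of the same kind as $\CX$, so Theorem 4.1 applies to it by 5.1. We mark the objects of 1.5 for
$\CX_L$ by a superscript $L$. Consider the natural maps
\begin{equation*}
\begin{CD}
\CX_L @<\pi_P<< P^{\io\th}\times V' @>j>> \CX,
\end{CD}
\qquad \rho:H\times^{P^{\th}}(P^{\io\th}\times V')\to\CX.
\end{equation*}
The map $\pi_P$ is smooth of relative dimension $f=\dim U_P^{\io\th}+k$. Put $a=\dim U_P^{\th}+f$ and $c=a-2f$.
Then $c=0$ in the exotic case and $c=-k$ in the enhanced case. Define
\begin{equation*}
\Res A=(\pi_P)_!j^*A,\qquad \Ind K=\rho_*\wt K[a],
\end{equation*}
where $\wt K$ is the $H$-equivariant complex determined by $\pi_P^*K$.
The sheaves in the set $\wh\CX_L^0$ of [SS3, 4.7] are the extensions by zero of the character sheaves on this $\CX_L$,
and they have the same induced complexes. So the next proposition is [SS3, Theorem 6.4 (ii)--(iv)].

\begin{prop}
Let $A\in\wh\CX$, and let $K$ be an $L^{\th}$-equivariant perverse sheaf on $\CX_L$ whose composition factors lie in
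$\wh\CX_L$.
\begin{enumerate}
\item $\Ind K$ is perverse.
\item ${}^pH^i(\Res A[-c])=0$ for $i>0$.
\item $\Hom(\Res A[-c],K)\simeq\Hom(A,\Ind K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $K$ is simple. By Theorem 4.1 it is a direct summand of some $K^L_{m,\CE}$, with $m=n'$ in the
exotic case. From the definitions, $\Ind K^L_{m,\CE}=K_{k+m,\CE}$, which is perverse by Theorem 4.1.
\par
(ii) We may replace $A$ by $K_{m,\CE}$, with $m=n$ in the exotic case. Stratify $\pi_m\iv(P^{\io\th}\times V')$ by
the $P^{\th}$-orbits on $H/B^{\th}$. Each orbit contains a point $wB^{\th}$ with $w\in N_H(T)$ and
${}^wB\cap L=B\cap L$. Put $Q=P\cap{}^wB$ and $U'=U_P\cap{}^wB$. The corresponding stratum is
\begin{equation*}
P^{\th}\times^{Q^{\th}}\bigl(Q^{\io\th}\times(V'\cap wM_m)\bigr).
\end{equation*}
Let $k_1=\dim(M_k\cap wM_m)$, and let $m_1$ be the dimension of the image of $V'\cap wM_m$ in $V_L$.
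The stratum maps smoothly onto $\wt\CX^L_{m_1}$. The fibres are affine space bundles over $U_P^{\th}/(U')^{\th}$,
of total dimension
\begin{equation*}
f_w=\dim U_P^{\th}-\dim(U')^{\th}+\dim(U')^{\io\th}+k_1.
\end{equation*}
By (0.1.3), the stratum contributes $K^L_{m_1,\CE'}[b]$ to $\Res K_{m,\CE}$, where $\CE'\in\FS_n\CE$ and
\begin{equation*}
b=\dim U_P^{\th}+\dim U_P^{\io\th}+m-m_1-2f_w.
\end{equation*}
In the exotic case $m_1=n'$, and $\dim(U')^{\th}-\dim(U')^{\io\th}=k_1$, since both sides count the long roots of $H$
occurring in $U'$. This gives $b=0$. In the enhanced case $b=m-m_1-2k_1\ge-k_1\ge-k$.
So $b\ge c$ in both cases. As $K^L_{m_1,\CE'}$ is perverse, (ii) follows.
\par
(iii) In the equivariant derived categories [BL], adjunction and the equality $\pi_P^*[a]=\pi_P^![c]$ give
\begin{equation*}
\Hom_H(A,\Ind K)\simeq\Hom_{P^{\th}}(j^*A,\pi_P^!K[c])\simeq\Hom_{P^{\th}}(\Res A[-c],K).
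\end{equation*}
By (i) and (ii), the outer terms are spaces of morphisms between perverse sheaves, once $\Res A[-c]$ is replaced by its
${}^pH^0$. Since $H$ and $P^{\th}$ are connected, forgetting the equivariance does not change them.
\end{proof}

\end{document}
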